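\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[a4paper, body={15.6cm,23.5cm}]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathcal S}
\newcommand{\M}{{\rm M}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{frontmatter}
\title{A necessary and sufficient condition in $z$ for the solvability of one-dimensional BSDEs with measurable generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general existence theorems for one-dimensional backward stochastic differential equations (BSDEs) assume that the generator $g$ is continuous in $z$. We determine the regularity that is really needed. Let $g_*$ and $g^*$ be the semicontinuous envelopes of $g$ in $z$, and suppose that at each point either $(g_*)^*<(g^*)_*$ or both numbers equal $g$. Under one-sided growth conditions, on a finite or infinite horizon, we then construct bounded, $L^p$ $(p>1)$ and $L^1$ solutions, although $g$ may be nowhere continuous. The condition is also necessary. For a Borel function $g(z)$ of linear growth with at least one point of continuity, it is equivalent to solvability for all $L^p$ terminal values, and corresponding equivalences hold for random generators of quadratic growth. When the points of continuity are dense, the condition reduces to continuity. This gives a converse of the theorem of Lepeltier and San Mart\'in. Finally, every discontinuity of $g(z)$ produces a continuum of solutions for some terminal value.
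\end{abstract}

\begin{keyword}
Backward stochastic differential equation\sep Measurable generator\sep Necessary and sufficient condition\sep Non-existence\sep Relaxation
\MSC[2020] 60H10
\end{keyword}
\end{frontmatter}

\section{Preliminaries and introduction}

Fix an integer $d\ge1$ and a horizon $0<T\le+\infty$. If $T=+\infty$, then $[0,T]$ is the compactified half-line. Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\F,P)$, with augmented filtration $(\F_t)$ and predictable $\sigma$-algebra $\mathcal P$. Stopping times take values in $[0,T]$. On $\Omega\times[0,T]$, the words ``a.e.'', ``null'' and ``measure'' refer to $\dd P\times\dd t$.

For $p>0$, $\s^p$ consists of the continuous adapted real processes with $\E\sup_t|Y_t|^p<\infty$, and $\M^p$ of the predictable $\R^d$-valued processes with $\E(\int_0^T|Z_t|^2\dd t)^{p/2}<\infty$. We write $L^p_+$ for the set of nonnegative deterministic functions in $L^p(0,T)$. A rational ball is an open ball of $\R^d$ with rational centre and radius, and $\sgn(0)=0$.

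A generator is a $\mathcal P\otimes\mathcal B(\R)\otimes\mathcal B(\R^d)$-measurable real function $g(\omega,t,y,z)$. We often omit $\omega$, or $(\omega,t)$. Given an $\F_T$-measurable random variable $\xi$, BSDE$(\xi,g)$ is the equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\,\dd s-\int_t^TZ_s\cdot\dd B_s,\qquad t\in[0,T].
\end{equation}

\head{Definition 1.1} A solution is a continuous adapted $Y$ together with a predictable $Z$ such that, almost surely, $\int_0^T(|g(s,Y_s,Z_s)|+|Z_s|^2)\dd s<\infty$ and \eqref{bsde} holds. It is a bounded solution if $Y$ is bounded and $Z\in\M^2$, and an $L^p$ solution $(p>1)$ if $(Y,Z)\in\s^p\times\M^p$. It is an $L^1$ solution if $Y$ is of class (D) and $(Y,Z)\in\s^\beta\times\M^\beta$ for all $\beta\in(0,1)$.

\head{Definition 1.2} Let $g$ be locally bounded in $z$. For fixed $(\omega,t,y)$, let $g_*$ be the largest lower semicontinuous minorant of $z\mapsto g$, and $g^*$ the smallest upper semicontinuous majorant. Put
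$$g^\flat:=(g_*)^*,\qquad g^\sharp:=(g^*)_*.$$
We say that $g$ satisfies the \emph{envelope condition} if a.e., at every $(y,z)$,
\begin{equation}\tag{E}
\text{either}\quad g^\flat<g^\sharp\qquad\text{or}\qquad g^\flat=g^\sharp=g.
\end{equation}

Pardoux and Peng \cite{PP} solved \eqref{bsde} for Lipschitz generators. Lepeltier and San Mart\'in \cite{LS97} showed that continuity and linear growth suffice for existence. Much of the later work weakens the growth and integrability assumptions \cite{LS98,Kob,BDHPS,BH}. In particular, Fan \cite{Fan} obtained bounded, $L^p$ and $L^1$ solutions under one-sided growth conditions, for finite or infinite $T$. Continuity in $z$ is assumed in all these works, and still in the recent general theorems of \cite{FHT,ZZF}. For a forward equation with additive Brownian noise, by contrast, the drift need only be bounded and measurable \cite{Zv}. It is therefore natural to ask how much regularity in $z$ the backward equation needs. We show that the answer is (E).

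First, consider existence. The earlier results on discontinuous generators that we know of are of three kinds.
\begin{itemize}
\item The generator is discontinuous in $y$ but continuous in $z$ (Jia \cite{Jia}, Halidias and Kloeden \cite{HK}, Fan \cite{Fan17}, Bahlali, Eddahbi and Ouknine \cite{BEO}).
\item The generator is lower semicontinuous, and one obtains a minimal supersolution rather than a solution (Heyne, Kupper and Mainberger \cite{HKM}).
\item The equation is a Markovian system arising from a bang-bang game, and the value of the generator on its discontinuity set is constructed along with the solution (Hamad\`ene and Mu \cite{HM}).
\end{itemize}
For $d=1$ and $T<\infty$, none of them produces a solution for
$$g_1=\one_\Q(z),\qquad g_2=\sgn(z)+3\cdot\one_\Q(z),\qquad g_3=-y^3+z^2\one_\Q(z)\sin y.$$
These generators satisfy (E), as does every continuous one. Theorem 4.1 shows that the three existence results of \cite{Fan} remain true when continuity in $z$ is replaced by (E). The solutions satisfy \eqref{bsde} exactly, on the given Brownian filtration.

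Second, consider necessity. We prove the following statements.
\begin{itemize}
\item Let $g(\omega,t,z)$ have quadratic growth. Then (E) holds if and only if BSDE$(\xi,\one_Ag)$ has a bounded solution for every bounded $\xi$ and every predictable set $A$. If $g$ is continuous at $z=0$ uniformly in $(\omega,t)$, it suffices to take $A=\Omega\times[0,T]$ (Theorem 5.1).
\item Let $T<\infty$, and let $g(z)$ be a Borel function of linear growth that is continuous at some point. Then (E) holds if and only if BSDE$(\xi,g)$ has an $L^p$ solution for every $\xi\in L^p$ (Theorem 5.2).
\item If the points of continuity are dense, (E) is equivalent to continuity. So for functions $g(z)$ of linear growth that are piecewise continuous, semicontinuous, or more generally of Baire class one, \emph{solvability for all terminal values is equivalent to continuity}. Theorem 5.1 contains a version for random generators that are Lipschitz in $y$.
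\end{itemize}
For instance, when $d=1$ and $T<\infty$, the equation
\begin{equation}\label{sin}
Y_t=\int_t^T\big(\sgn(Z_s)+\sin B_s\big)\dd s-\int_t^TZ_s\,\dd B_s
\end{equation}
has no solution with $Y$ of class (D) (Example 5.1). It becomes solvable when $3\cdot\one_\Q(Z_s)$ is added to the integrand.

Third, consider uniqueness. If a Borel function $g(z)$ of linear growth is discontinuous at $z_0$, then BSDE$(z_0\cdot B_T,g)$ has a continuum of solutions (Theorem 5.2). Thus uniqueness for all terminal values forces continuity, with no prior regularity assumption. Theorem 5.3 is a counterpart for random generators.

Our results have two limits. We keep a continuity assumption in $y$ throughout. Also, for a generator with no point of continuity, solvability with $A=\Omega\times[0,T]$ alone does not imply (E) (Example 5.2).

One cannot pass to the limit in $g(Z^n)$ when $g$ is merely measurable, so the usual approximation arguments do not give a solution. We build it forward in time instead. It shadows one member of an ordered family of relaxed solutions, and passes to a neighbouring member when the shadowing fails. Several ingredients are classical. The rapid switching of controls comes from the Filippov--Wa\.zewski relaxation theorem \cite{AC}. Running the equation forward until it meets one of two ordered solutions is an idea of Jia and Peng \cite{JP}. Lemma 2.2 is a measurable version of the insertion theorem of Hahn \cite{Hahn} and Hausdorff \cite{Haus}. The test processes of Section 5 are modelled on the use of semicontinuous envelopes for viscosity solutions \cite{CIL}.

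Section 2 studies the envelopes. Section 3 turns relaxed solutions into solutions. Section 4 proves the existence theorem, and Section 5 proves the converse results.

\section{Envelopes of a measurable generator}

We work under the following two assumptions.

\head{(2A1)} There are a strictly positive $\bar u\in L^1_+$ and a continuous $\varphi:\R\to[0,\infty)$ such that a.e.,
$$|g(t,y,z)|\le\varphi(y)\big(\bar u(t)+|z|^2\big)\qquad\text{for all }y,z.$$

\head{(2A2)} A.e., for each $r>0$ the functions $y\mapsto g(t,y,z)$, $|z|\le r$, are equicontinuous at every point.

\medskip
Assumption (2A2) holds if $g$ is continuous in $(y,z)$, or Lipschitz in $y$, or independent of $y$.

We use the measurable projection and selection theorems \cite[Theorems III.22 and III.23]{CV} in the following form. If $G\in\mathcal P\otimes\mathcal B(\R^m)$, then its projection on $\Omega\times[0,T]$ belongs to the completion of $\mathcal P$, and some predictable $\zeta$ satisfies $(\omega,t,\zeta_t(\omega))\in G$ a.e. on this projection. We set generators equal to zero on predictable null sets whenever convenient. This does not affect any BSDE.

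With $O$ and $O'$ ranging over rational balls, we have $g_*(y,z)=\sup_{O\ni z}\inf_Og(y,\cdot)$, $g^*(y,z)=\inf_{O\ni z}\sup_Og(y,\cdot)$, and
\begin{equation}\label{env}
g^\flat(y,z)=\inf_{O\ni z}\,\sup_{O'\subset O}\,\inf_{O'}g(y,\cdot),\qquad
g^\sharp(y,z)=\sup_{O\ni z}\,\inf_{O'\subset O}\,\sup_{O'}g(y,\cdot).
\end{equation}
Both $g^\flat$ and $g^\sharp$ lie between $g_*$ and $g^*$. Any upper or lower bound on $g$ by a function continuous in $z$ passes to all four envelopes. So does any Lipschitz constant in $y$.

\head{Lemma 2.1} Let $g$ satisfy (2A1) and (2A2).

(i) The functions $\inf_Og$ and $\sup_Og$ are $\mathcal P\otimes\mathcal B(\R)$-measurable. The four envelopes are generators and satisfy (2A2). Moreover, $g^\flat$ is upper semicontinuous and $g^\sharp$ is lower semicontinuous in $(y,z)$.

(ii) Fix $(\omega,t,y)$. If the points of continuity of $z\mapsto g$ are dense, then $g^\sharp\le g^\flat$ for all $z$. In that case (E) holds for all $z$ if and only if $z\mapsto g$ is continuous.

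\head{Proof.} (i) By (2A2), $\inf_Og$ and $\sup_Og$ are continuous in $y$. For rational $y$ they are predictable off a common null set, by the projection theorem. This and \eqref{env} give the measurability. Equicontinuity in $y$ is preserved by infima and suprema. Together with semicontinuity in $z$, it gives joint semicontinuity.

(ii) At a point of continuity all four envelopes equal $g$. Hence the closed set $\{z:g^\sharp\le g^\flat\}$ is dense, and so it is all of $\R^d$. Condition (E) then reads $g=g^\flat=g^\sharp$, which makes $g$ both upper and lower semicontinuous. The converse is clear.\fin

\head{Lemma 2.2} Let $g$ satisfy (2A1), (2A2) and (E). There are generators $h_0$ and $h_1$, continuous in $(y,z)$, such that $g_*\le h_0\le h_1\le g^*$ and, at every point,
\begin{equation}\label{alt}
\text{either}\quad h_0<h_1\qquad\text{or}\qquad h_0=h_1=g.
\end{equation}

\head{Proof.} Write $x=(y,z)$ and $m=1+\varphi(y)(\bar u(t)+|z|^2)$. Put $a=g^\flat/m$ and $b=g^\sharp/m$, so that $-1\le a\le b\le1$. Let $b_0=-1$ and, for $n\ge1$,
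$$a_n(x)=\sup_{x'}\{a(x')-n|x-x'|\},\qquad b_n(x)=\inf_{x'}\{b(x')+n|x-x'|\}.$$
These functions are Lipschitz in $x$, and they are generators by the projection theorem. By Lemma 2.1, $a_n\downarrow a$ and $b_n\uparrow b$. We claim that
$$c:=\sup_{n\ge1}(a_n\wedge b_n)=\inf_{n\ge1}(a_n\vee b_{n-1}).$$
Indeed, if $a_n>b_n$ for all $n$, then $a=b$ and both sides equal $a$. Otherwise let $N$ be the first $n$ with $a_n\le b_n$. By monotonicity both sides equal $a_N\vee b_{N-1}$.

The first expression is lower semicontinuous and at most $b$. The second is upper semicontinuous and at least $a$. So $c$ is continuous and $a\le c\le b$. Define
$$h_0=m\Big(c-\sum_{n\ge1}2^{-n}(c-a_n)^+\Big),\qquad h_1=m\Big(c+\sum_{n\ge1}2^{-n}(b_n-c)^+\Big).$$
These are continuous in $x$, and $g^\flat\le h_0\le h_1\le g^\sharp$. If $h_0=h_1$ at some point, then $b\le c\le a$ there. Hence $g^\flat=g^\sharp$, and (E) gives \eqref{alt}.\fin

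In the sequel $h_\lambda:=(1-\lambda)h_0+\lambda h_1$ for $\lambda\in(0,1)$.

\section{From relaxed solutions to solutions}

In this section $g$ satisfies (2A1) and (2A2). We do not assume (E).

\head{Definition 3.1} A relaxed solution of BSDE$(\xi,g)$ is a continuous adapted $Y$ together with predictable $Z$ and $f$ such that $\int_0^T(|f_s|+|Z_s|^2)\dd s<\infty$ a.s. and
$$Y_t=\xi+\int_t^Tf_s\,\dd s-\int_t^TZ_s\cdot\dd B_s,\qquad g_*(t,Y_t,Z_t)\le f_t\le g^*(t,Y_t,Z_t)\ \ \text{a.e.}$$

The next theorem is the main tool of the paper.

\head{Theorem 3.1} Let $(Y^k,Z^k,f^k)$, $k\in\mathbb Z$, be relaxed solutions of BSDE$(\xi,g)$ with $Y^k\le Y^{k+1}$. Assume that for each $k$,
\begin{equation}\label{contact}
f^k=g(Y^k,Z^k)\quad\text{a.e. on }\{Y^k=Y^{k-1}\}\cup\{Y^k=Y^{k+1}\}.
\end{equation}
Then for each $\eps\in(0,1)$, BSDE$(\xi,g)$ has a solution $(X,V)$ such that
$$X_0=Y^0_0,\qquad\inf_kY^k\le X\le\sup_kY^k,\qquad P\Big(\sup_t|X_t-Y^0_t|>\eps\Big)\le\eps.$$

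The proof needs five lemmas. Given stopping times $\sigma\le\tau$, a \emph{trajectory} on $[\sigma,\tau]$ with control $V$ is a continuous adapted process satisfying
$$X_t=X_\sigma-\int_\sigma^tg(s,X_s,V_s)\,\dd s+\int_\sigma^tV_s\cdot\dd B_s,\qquad t\in[\sigma,\tau].$$
Trajectories with a prescribed control come from the following standard form of Peano's theorem.

\head{Lemma 3.1} Let $G(\omega,t,x)$ be predictable and continuous in $x$, with $|G|\le\beta_t$. Assume that $\beta>0$ and $V$ are predictable and $\int_0^T(\beta_s+|V_s|^2)\dd s<\infty$ a.s. Then $\dd X=-G(t,X)\dd t+V\cdot\dd B$ has a continuous adapted solution on $[\sigma,T]$ for any $\F_\sigma$-measurable initial value.

\head{Proof.} The functions $G_n(t,x)=\inf_{x'\in\Q}\{G(t,x')+n\beta_t|x-x'|\}$ are $n\beta_t$-Lipschitz and bounded by $\beta_t$. They increase to $G$ locally uniformly in $x$. Pathwise Picard iteration gives adapted solutions $X^n$ for $G_n$. For each $\omega$ they are monotone in $n$, bounded and equicontinuous. Their limit is a solution by dominated convergence.\fin

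In Lemmas 3.2--3.5 we fix one relaxed solution $(Y,Z,f)$. In these lemmas we replace the argument $y$ of $g$ by its projection on $[Y_t-1,Y_t+1]$. This preserves (2A2) and does not affect trajectories that stay within distance $1$ of $Y$. Put
$$\kappa_t=\big(\bar u(t)+|Z_t|^2\big)^{1/2}>0,\qquad C_t=17\max\Big\{\varphi(y):|y|\le1+\sup_{s\le t}|Y_s|\Big\}.$$
Then $C$ is continuous, adapted and nondecreasing, $\int_0^T\kappa_s^2\dd s<\infty$ a.s., and
\begin{equation}\label{dom}
|f_t|\le C_t\kappa_t^2,\qquad|g(t,y,v)|\le C_t\kappa_t^2\quad\text{for all $y$ and }|v-Z_t|\le3\kappa_t.
\end{equation}
By Lemma 3.1, every predictable control with $|V-Z|\le3\kappa$ has a trajectory from every initial value.

We first show that small jumps can be removed by adding noise. Let $\sigma=s_0\le\dots\le s_N=T$ be stopping times. For $0\le i<N$, let $\tilde X^i$ be a trajectory on $[s_i,s_{i+1}]$ with control $\tilde V$, where $|\tilde V-Z|\le2\kappa$. The \emph{broken trajectory} $\tilde X$ equals $\tilde X^i$ on $[s_i,s_{i+1})$, and $\tilde X_T=\tilde X^{N-1}_T$.

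Let $x$ be $\F_\sigma$-measurable and $e_1=(1,0,\dots,0)$. A \emph{pursuer} of $\tilde X$ from $x$ is a trajectory $X$ on $[\sigma,T]$ with $X_\sigma=x$, built as follows. On $[s_i,s_{i+1}]$ it uses the control $\tilde V+\kappa e_1$ until it first meets $\tilde X^i$. From then until $s_{i+1}$ it coincides with $\tilde X^i$. The total size of the jumps is
$$J=|x-\tilde X^0_\sigma|+\sum_{i=1}^{N-1}|\tilde X^i_{s_i}-\tilde X^{i-1}_{s_i}|.$$

\head{Lemma 3.2} For each $\delta>0$ there is $\eta(\delta)>0$, independent of $\sigma$, $N$, $\tilde X$ and $x$, such that every pursuer satisfies
$$P\Big(J\le\eta(\delta),\ \ \sup_{[\sigma,T]}|X-\tilde X|\ \vee\int_\sigma^T\one_{X\ne\tilde X}\,\kappa^2\,\dd s>\delta\Big)\le\delta.$$

\head{Proof.} Choose $c>0$ with $P(C_T\ge c)\le\delta/3$, and let $\eta>0$. Let $\Delta=|X-\tilde X|$, except that $\Delta$ is set to $0$ from the first $s_i$ at which the partial sum of $J$ exceeds $\eta$. This changes nothing on $\{J\le\eta\}$. The initial value and the upward jumps of $\Delta$ now add up to at most $\eta$.

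On $[s_i,s_{i+1})$, the difference $X-\tilde X$ keeps its sign until it is absorbed at $0$. Hence, by \eqref{dom},
$$\dd\Delta=\one_{\Delta>0}\big(\beta\,\dd t\pm\kappa\,\dd B^1\big),\qquad|\beta|\le2C\kappa^2,$$
with an $\F_{s_i}$-measurable sign. The function $\Phi(r)=1-e^{-8cr}$ satisfies $0\le\Phi'\le8c$ and $\frac12\Phi''+2c\Phi'=-16c^2e^{-8cr}$ for $r\ge0$. Let
$$\theta=\inf\{t\ge\sigma:\Delta_t>\delta\ \text{ or }\ C_t\ge c\}\wedge T.$$
It\^o's formula, localization and Fatou's lemma give
$$\E\,\Phi(\Delta_\theta)+16c^2e^{-8c\delta}\,\E\int_\sigma^\theta\one_{\Delta>0}\,\kappa^2\,\dd s\le8c\eta.$$
On $\{C_T<c\}$, either $\Delta_\theta\ge\delta$, or $\sup\Delta\le\delta$ and $\theta=T$. For $\eta$ small in terms of $c$ and $\delta$, Markov's inequality gives the claim.\fin

\head{Lemma 3.3} For each stopping time $\sigma$ and each $\delta>0$, there is a trajectory $X$ on $[\sigma,T]$ with $X_\sigma=Y_\sigma$, $|V-Z|\le2\kappa$ and $P(\sup_{[\sigma,T]}|X-Y|>\delta)\le\delta$.

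\head{Proof.} {\bf First step:} reproducing the drift on average. Since $g_*\le f\le g^*$ at $(Y,Z)$, the selection theorem gives predictable $V^{n,+}$ and $V^{n,-}$ such that a.e.,
$$|V^{n,\pm}-Z|\le\kappa/n,\qquad\pm\big(g(Y,V^{n,\pm})-f\big)\ge-\kappa^2/n.$$
Take finite deterministic partitions $\Pi_n$ of $[0,T]$ whose mesh for the metric $|e^{-s}-e^{-t}|$ tends to $0$. Let $w_n$ be the largest integral of $C\kappa^2$ over a cell of $\Pi_n$. Then $w_n\to0$ a.s.

Define $V^n$ and $I^n_t=\int_0^t(g(Y,V^n)-f)\dd s$ cell by cell. On a cell $(t_i,t_{i+1}]$ of $\Pi_n$, use $V^{n,-}$ if $I^n_{t_i}>0$, and $V^{n,+}$ otherwise. In the first case, on this cell,
$$-2w_n\le I^n_t\le I^n_{t_i}+\frac1n\int_{t_i}^t\kappa^2\dd s.$$
The second case is symmetric. By induction, $|I^n_t|\le2w_n+\frac1n\int_0^t\kappa^2\dd s$. Therefore
$$\mu_n:=\sup_t\Big|I^n_t-\int_0^t(V^n-Z)\cdot\dd B\Big|\longrightarrow0\quad\text{in probability}.$$

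{\bf Second step:} the dependence on $y$. Let $t_0<\dots<t_N$ be the points of $\Pi_l$, and put $s_i=\sigma\vee t_i$. Let $\tilde X^i$ be a trajectory on $[s_i,s_{i+1}]$ from $Y_{s_i}$ with control $V^n$. Then
\begin{equation}\label{piece}
\sup_{[s_i,s_{i+1}]}|\tilde X^i-Y|\le2\mu_n+\int_{s_i}^{s_{i+1}}\big|g(\tilde X^i,V^n)-g(Y,V^n)\big|\dd s\le2\mu_n+2w_l.
\end{equation}
For $r>0$ let
$$\varpi_r(t)=\sup\big\{|g(t,y,v)-g(t,Y_t,v)|:\ |y-Y_t|\le r,\ |v-Z_t|\le\kappa_t\big\}.$$
It is measurable by the projection theorem. By (2A2), \eqref{dom} and dominated convergence, $\int_0^T\varpi_r\,\dd t\to0$ a.s. as $r\downarrow0$.

Take $x=Y_\sigma$. On the event $\{2\mu_n+2w_l\le r\}$, \eqref{piece} gives
$$\sup|\tilde X-Y|\le r,\qquad J\le2N\mu_n+\int_0^T\varpi_r\,\dd t.$$
Choose first $r\le\delta/2$, then $l$, and then $n$, so that $\sup|\tilde X-Y|\le\delta/2$ and $J\le\eta(\delta/2)$ with probability at least $1-\delta/2$. A pursuer of $\tilde X$ from $Y_\sigma$ has $|V-Z|\le\kappa/n+\kappa\le2\kappa$. By Lemma 3.2 it has the required accuracy.\fin

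The next lemma brings the trajectory back to $Y$ exactly.

\head{Lemma 3.4} Let $R\ge0$ be continuous and adapted on $[\sigma,T]$, with $R_T=0$, and let $\tau=\inf\{t\ge\sigma:R_t=0\}$. For each $\eps>0$ there is a trajectory $X$ on $[\sigma,\tau]$ with $X_\sigma=Y_\sigma$, $|V-Z|\le3\kappa$ and
$$P\big(|X-Y|<R\ \text{ on }[\sigma,\tau)\big)\ge1-\eps.$$

\head{Proof.} Let $\Omega_0=\{R_\sigma>0\}$ and $\tau_m=\inf\{t\ge\sigma:R_t\le2^{-m}R_\sigma\}$ for $m\ge0$. Off $\Omega_0$ we have $\tau=\sigma$, and there is nothing to prove. On $\Omega_0$ the times $\tau_m$ increase strictly from $\sigma$ to $\tau$, and $R\ge2^{-m-1}R_\sigma$ on $[\tau_m,\tau_{m+1}]$. Choose constants $0<\delta_m\le\eps2^{-m-3}$ such that
\begin{equation}\label{small}
2\delta_m<(2^{-m-1}R_\sigma)\wedge\int_{\tau_m}^{\tau_{m+1}}\kappa^2\dd s
\end{equation}
holds on $\Omega_0$ outside an event of probability at most $\eps2^{-m-3}$.

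Let $\tilde X^m$ be given by Lemma 3.3, starting at $\tau_m$, with accuracy $\delta_m\wedge\eta(\delta_{m+1})$. Set $X_\sigma=Y_\sigma$. On $[\tau_m,\tau_{m+1}]$, let $X$ be the restriction of a pursuer of $\tilde X^m$ (with $N=1$) from $X_{\tau_m}$. Then $|V-Z|\le3\kappa$. By \eqref{dom}, $X$ extends to a trajectory on $[\sigma,\tau]$.

For all $m$, discard the exceptional events of \eqref{small}, of Lemma 3.3, and of Lemma 3.2 with $\delta=\delta_m$. Their total probability is at most $\eps$. On the rest of $\Omega_0$ we prove by induction that $|X_{\tau_m}-Y_{\tau_m}|\le\eta(\delta_m)$. This holds for $m=0$. If it holds for $m$, then Lemma 3.2 gives
$$\sup_{[\tau_m,\tau_{m+1}]}|X-\tilde X^m|\le\delta_m,\qquad\int_{\tau_m}^{\tau_{m+1}}\one_{X\ne\tilde X^m}\,\kappa^2\dd s\le\delta_m.$$
By \eqref{small}, the first bound gives $|X-Y|\le2\delta_m<R$ on $[\tau_m,\tau_{m+1}]$. The second shows that $X$ meets $\tilde X^m$ before $\tau_{m+1}$. Hence $X_{\tau_{m+1}}=\tilde X^m_{\tau_{m+1}}$, which is within $\eta(\delta_{m+1})$ of $Y_{\tau_{m+1}}$. This completes the induction and the proof.\fin

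We now allow a tolerance that vanishes on an arbitrary closed set of times.

\head{Lemma 3.5} Let $D$ be continuous and adapted, with $0\le D\le1$ and $D_T=0$. Assume that $f=g(Y,Z)$ a.e. on $\{D=0\}$. For each stopping time $\sigma$ and each $\eps>0$, there are a stopping time $\rho\ge\sigma$ and a trajectory $X$ on $[\sigma,\rho]$ such that
$$X_\sigma=Y_\sigma,\qquad|X-Y|\le D\ \text{ on }[\sigma,\rho],\qquad P(\rho<T)\le\eps.$$

\head{Proof.} {\bf First step:} a partition. Put $R_t=D_t\wedge(e^{-\sigma}-e^{-t})^+$. Let $t_1,t_2,\dots$ enumerate $\Q\cap[0,T)$. If $R_t>0$, there is a least $j$ such that $t_j\le t$ and $R>0$ on $[t_j,t]$. Let $I_j$ be the random set of times $t$ with this least index $j$. The sets $I_j$ partition $\{R>0\}$.

Let $t_j'$ be the least element of $\{t_i:i<j,\ t_i>t_j\}\cup\{T\}$. Let $\Omega_j\in\F_{t_j}$ be the event that $R$ has a zero in $[t_i,t_j]$ for every $i<j$ with $t_i<t_j$. Then $t\in I_j$ if and only if $\Omega_j$ occurs, $t_j\le t<t_j'$, and $R>0$ on $[t_j,t]$. In other words, $I_j=[t_j,\tau_j)$, where $\tau_j$ is the first zero of the continuous adapted process
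$$R^j_t=\one_{\Omega_j}\big(R_t\wedge(e^{-t}-e^{-t_j'})^+\big),\qquad t\ge t_j.$$

{\bf Second step:} gluing. Apply Lemma 3.4 to $t_j$, $R^j$ and $\eps2^{-j}$. We get a trajectory $X^j$ on $[t_j,\tau_j]$ with control $V^j$. Put
$$\rho_j=\inf\{t\in I_j:|X^j_t-Y_t|\ge R^j_t\}\wedge T,\qquad\rho=\inf_j\rho_j.$$
Then $\rho\ge\sigma$ is a stopping time and $P(\rho<T)\le\eps$.

Let $(V,b)=(V^j,g(X^j,V^j))$ on $I_j$, and $(V,b)=(Z,f)$ on $\{R=0\}$. Since $|V-Z|\le3\kappa$ and $|b|\le C\kappa^2$, the process
$$X_t=Y_0-\int_0^tb\,\dd s+\int_0^tV\cdot\dd B$$
is well defined. By dominated convergence for ordinary and stochastic integrals,
$$X_t-Y_t=\sum_{j\ge1}(X^j-Y)_{(t\vee t_j)\wedge\tau_j},$$
where the series converges uniformly in probability. It thus converges a.s. uniformly along a subsequence.

Let $t\le\rho$. The $j$th term vanishes if $t\le t_j$ or $I_j$ is empty. It also vanishes if $t_j<\tau_j\le t$, because then $|X^j-Y|<R^j$ on all of $I_j$ and $R^j_{\tau_j}=0$. Hence, up to time $\rho$, we have $X=X^j$ on $I_j$ and $X=Y$ on $\{R=0\}$.

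It follows that $|X-Y|\le R\le D$ on $[0,\rho]$, and that $X_\sigma=Y_\sigma$. Also $b=g(X,V)$ on $\{R>0\}\cap[0,\rho]$. On $\{R=0\}\cap(\sigma,\rho]$ we have $D=0$, so that $b=f=g(Y,Z)=g(X,V)$ a.e. Thus $X$ is a trajectory on $[\sigma,\rho]$.\fin

Since $D\le1$, the process given by Lemma 3.5 is also a trajectory for the original generator.

\head{Proof of Theorem 3.1.} We construct stopping times $0=\sigma_0\le\sigma_1\le\cdots$, a trajectory $X$ on each $[0,\sigma_n]$, and $\F_{\sigma_n}$-measurable integers $k_n$ such that $|k_n|\le n$ and $X_{\sigma_n}=Y^{k_n}_{\sigma_n}$. We start with $k_0=0$ and $X_0=Y^0_0$.

Suppose that stage $n$ is complete. For each $|k|\le n$, apply Lemma 3.5 to $Y^k$ and $\sigma_n$, with
$$D=\eps\wedge(Y^{k+1}-Y^k)\wedge(Y^k-Y^{k-1})$$
and with probability bound $\eps/((n+1)(2n+1))$. Its hypothesis is \eqref{contact}. On $\{k_n=k\}$, let $X$ follow the resulting trajectory up to its time $\rho$. Up to that time $Y^{k-1}\le X\le Y^{k+1}$.

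After $\rho$, continue with the control $V=0$ until $X$ first equals $Y^{k-1}$ or $Y^{k+1}$. This is possible by Lemma 3.1, applied with $y$ projected on $[Y^{k-1}_t,Y^{k+1}_t]$. The meeting occurs at the latest at $T$, because all three processes are continuous and $Y^{k-1}_T=Y^{k+1}_T=\xi$. Let $\sigma_{n+1}$ be the meeting time, and let $k_{n+1}\in\{k-1,k+1\}$ be the smaller index of a process met.

By construction, $P(\sigma_{n+1}<T)\le\eps/(n+1)$. So almost surely $\sigma_n=T$ for some $n$. Hence $X$ is a trajectory on $[0,T]$ with $X_T=\xi$, that is, a solution. It lies between $\inf_kY^k$ and $\sup_kY^k$. With probability at least $1-\eps$ the first stage has $\rho=T$, and then $\sup|X-Y^0|\le\eps$.\fin

\head{Remark 3.1} A solution gives a constant family satisfying \eqref{contact}. So the existence of a family as in Theorem 3.1 is necessary and sufficient for the solvability of an individual equation.

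\section{Existence of bounded solutions, $L^p\ (p>1)$ solutions and $L^1$ solutions}

We use the one-sided growth conditions of \cite{Fan}. Each inequality below is required a.e., for all $(y,z)$.

\head{(4A1)} There are $u\in L^1_+$ and continuous functions $\psi\ge0$ and $l>0$ on $\R$, with $\int_{-\infty}^0\dd x/l(x)=\int_0^\infty\dd x/l(x)=\infty$, such that
$$g(t,y,z)\sgn(y)\le u(t)l(y)+\psi(y)|z|^2.$$

\head{(4A2)} There are $u\in L^1_+$ and $v\in L^2_+$ such that
$$g(t,y,z)\sgn(y)\le u(t)(1+|y|)+v(t)|z|.$$

\head{(4A3)} There are $\alpha\in(0,1)$, $u\in L^1_+$, $v\in L^2_+$ and $w\in L^{2/(2-\alpha)}_+$ such that
$$g(t,y,z)\sgn(y)\le u(t)(1+|y|)+(v(t)|z|)\wedge(w(t)|z|^\alpha).$$

Part (i) of the next lemma is Theorem 3.1 with Corollary 3.1 of \cite{Fan}. Parts (ii) and (iii) are Theorems 5.1 and 6.1 of \cite{Fan}, with the bounds obtained in their proofs. The solutions built there are iterated monotone limits of the maximal bounded solutions with terminal values $\xi^+\wedge n-\xi^-\wedge m$. They therefore inherit from (i) the monotonicity in the generator.

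\head{Lemma 4.1} Consider generators $h$ that are continuous in $(y,z)$ and satisfy (2A1).

(i) Under (4A1), for bounded $\xi$, BSDE$(\xi,h)$ has a maximal and a minimal bounded solution. Both are nondecreasing in $(\xi,h)$. They are bounded by a constant depending only on $\|\xi\|_\infty$, $u$ and $l$.

(ii) Under (4A2), for $\xi\in L^p$ with $p>1$, there is an $L^p$ solution that is nondecreasing in $h$. It satisfies $|Y|\le S$, where $S\in\s^p$ depends only on $\xi,u,v$.

(iii) Under (4A3), for $\xi\in L^1$, there is an $L^1$ solution that is nondecreasing in $h$. It satisfies $|Y|\le S$, where $S\in\bigcap_{0<\beta<1}\s^\beta$ is of class (D) and depends only on $\xi,u,v,w,\alpha$.

\medskip
We also recall two standard estimates, neither of which uses continuity.

\head{Lemma 4.2} Let $(X,V)$ be a solution of BSDE$(\xi,g)$.

(i) Under (2A1), if $X$ is bounded then $V\in\M^2$.

(ii) Under (4A2), if $X\in\s^q$ with $q>0$ then $V\in\M^q$.

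\head{Proof.} (i) Let $c$ bound $\varphi(X)$, and put $\gamma=2(c+1)$. The drift of the bounded process $e^{\gamma X}$ is at least $\gamma e^{\gamma X}(|V|^2-c\bar u)$. Localize and take expectations.

(ii) We have $2Xg(X,V)\le2u(|X|+X^2)+2v^2X^2+\frac12|V|^2$. By It\^o's formula for $X^2$, there is a constant $c$ such that, for every stopping time $\theta$,
$$\int_0^\theta|V|^2\dd s\le c\Big(1+\sup_tX_t^2\Big)+4\Big|\int_0^\theta XV\cdot\dd B\Big|.$$
Take the power $q/2$ and localize. The Burkholder--Davis--Gundy and Young inequalities give the claim, as in \cite[Lemma 3.1]{BDHPS}.\fin

The next lemma explains the role of (E).

\head{Lemma 4.3} Let $g$ satisfy (2A1), (2A2) and (E). Let $(\lambda_k)_{k\in\mathbb Z}$ be strictly increasing in $(0,1)$. Suppose that $(Y^k,Z^k)$ solves BSDE$(\xi,h_{\lambda_k})$ and that $Y^k\le Y^{k+1}$ for all $k$. Then Theorem 3.1 applies with $f^k=h_{\lambda_k}(Y^k,Z^k)$.

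\head{Proof.} These are relaxed solutions by Lemma 2.2. Let $\Delta=Y^{k+1}-Y^k\ge0$. By Tanaka's formula, $\int_0^\cdot\one_{\Delta=0}\,\dd\Delta$ is half the local time of $\Delta$ at $0$. In particular it is nondecreasing. So a.e. on $\{\Delta=0\}$ we have $Z^{k+1}=Z^k$ and $f^{k+1}\le f^k$. This says that $h_{\lambda_{k+1}}\le h_{\lambda_k}$ at the common point $(Y^k,Z^k)$. By \eqref{alt}, $h_0=h_1=g$ at that point. This proves \eqref{contact}.\fin

\head{Theorem 4.1} Let $0<T\le+\infty$, and let $g$ satisfy (2A1), (2A2) and (E).

(i) Under (4A1), BSDE$(\xi,g)$ has a bounded solution for every bounded $\xi$.

(ii) Under (4A2), it has an $L^p$ solution for every $p>1$ and $\xi\in L^p$.

(iii) Under (4A3), it has an $L^1$ solution for every $\xi\in L^1$.

\head{Proof.} The bounds in (2A1) and (4A1)--(4A3) are continuous in $z$, and $g_*\le h_\lambda\le g^*$. So each $h_\lambda$ satisfies the same bounds as $g$. Fix a strictly increasing sequence $(\lambda_k)_{k\in\mathbb Z}$ in $(0,1)$. Lemma 4.1 gives ordered solutions $Y^k$ of BSDE$(\xi,h_{\lambda_k})$ with a common bound $|Y^k|\le S$, where $S$ is a constant in case (i).

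By Lemma 4.3 and Theorem 3.1, BSDE$(\xi,g)$ has a solution $(X,V)$ with $|X|\le S$. Thus $X$ lies in the required class. So does $V$, by Lemma 4.2 and because (4A3) implies (4A2).\fin

\head{Example 4.1} Let $h$ and $h'$ be continuous generators. Let $\Sigma\subset\R^d$ be a dense Borel set with dense complement, and put $g=h\one_\Sigma(z)+h'\one_{\Sigma^c}(z)$. Then $g^\flat=h\wedge h'$ and $g^\sharp=h\vee h'$, so (E) holds, and so does (2A2). This covers $g_1$ and $g_3$ of Section 1.

For $g=\sgn(z)+\theta\one_\Q(z)$ with $\theta>0$, we have $g^\flat<g^\sharp$ away from $0$, while $g^\flat(0)=1$, $g^\sharp(0)=\theta-1$ and $g(0)=\theta$. So (E) holds exactly when $\theta>2$.

\section{Necessity of the envelope condition and of continuity}

This section uses the following assumptions.

\head{(5A1)} There are a strictly positive $u\in L^1_+$ and $\gamma\ge0$ such that a.e., for all $y,y',z$,
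$$|g(t,y,z)-g(t,y',z)|\le u(t)|y-y'|,\qquad|g(t,0,z)|\le u(t)+\gamma|z|^2.$$

\head{(5A2)} With the same $u$, for each $\eps>0$ there is a constant $K$ such that a.e., for all $y,z$,
$$|g(t,y,z)-g(t,y,0)|\le\eps u(t)+K|z|^2.$$

Assumption (5A1) implies (2A1), (2A2) and (4A1). Assumption (5A2) expresses continuity at the single point $z=0$. After enlarging $u$, it holds whenever $|g(t,y,z)-g(t,y,0)|\le v(t)|z|+\gamma|z|^2$ with $v\in L^2_+$.

The next lemma forces every solution to equal a given process, which need not itself be a solution.

\head{Lemma 5.1} Let $g$ satisfy (5A1). Let $Y^\circ$ be a bounded It\^o process on $[0,T]$ with $\dd Y^\circ=-f^\circ\dd t+Z^\circ\cdot\dd B$. Assume that for each $\eps>0$ and each sign $\pm$ there are a constant $K>0$ and a predictable $\nu$ with $\sup_t|\int_0^t\nu\cdot\dd B|\le\eps$ a.s., such that a.e.,
\begin{equation}\label{test}
\pm\big(g(t,Y^\circ_t,Z^\circ_t+\nu_t+q)-f^\circ_t\big)\ge-\eps u(t)-K|q|^2\qquad\text{for all }q\in\R^d.
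\end{equation}
Then any solution of BSDE$(Y^\circ_T,g)$ with $Y$ bounded equals $(Y^\circ,Z^\circ)$. In particular there is none unless $f^\circ=g(Y^\circ,Z^\circ)$ a.e.

\head{Proof.} Let $(Y,Z)$ be such a solution. Write $g(Y,Z)=g(Y^\circ,Z)+b\,(Y-Y^\circ)$ with $b$ predictable and $|b|\le u$. Take the sign $+$ and put
$$W=Y-Y^\circ-\int_0^\cdot\nu\cdot\dd B,\qquad q=Z-Z^\circ-\nu.$$
The martingale part of $W$ is $\int q\cdot\dd B$. By \eqref{test}, its drift is at most $-bW+2\eps u+K|q|^2$.

Let $\Gamma_t=\exp\int_0^tb\,\dd s$ and $\Lambda=\exp\|u\|_1$, so that $\Lambda^{-1}\le\Gamma\le\Lambda$. The bounded process
$$H=\Gamma W-2\eps\Lambda\int_0^\cdot u\,\dd s$$
has martingale part $\int\Gamma q\cdot\dd B$ and drift at most $K\Lambda|\Gamma q|^2$. Hence $e^{-2K\Lambda H}$ is a bounded submartingale.

Since $W_T\ge-\eps$, we have $H_T\ge-\eps\Lambda(1+2\|u\|_1)$. By the submartingale property, $H_t$ has the same lower bound for every $t$. Therefore
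$$Y-Y^\circ\ge-\eps-\eps\Lambda^2(1+2\|u\|_1).$$
This bound does not involve $K$. Letting $\eps\to0$ gives $Y\ge Y^\circ$. The sign $-$ gives the reverse inequality. So $Y=Y^\circ$, and the two processes have the same drift and martingale part.\fin

\head{Example 5.1} Equation \eqref{sin} has no solution with $Y$ of class (D). Indeed, the generator is bounded, so such a $Y$ would be bounded. We apply Lemma 5.1 with $u=2$ and $Y^\circ=Z^\circ=f^\circ=0$.

For the sign $+$, choose a smooth $2\pi$-periodic $\chi$ with $\chi'\ge1$ on $\{\sin\le1-\eps\}$, and let $\nu=\delta\chi'(B)$. By It\^o's formula, $|\int_0^\cdot\nu\,\dd B|\le\eps$ when $\delta>0$ is small. The quantity $\sgn(\nu+q)+\sin B$ is always at least $-2$. It is at least $-\eps$ if $\sin B>1-\eps$. It is nonnegative if $\sin B\le1-\eps$ and $|q|<\delta$. So \eqref{test} holds with $K=2/\delta^2$.

For the sign $-$, take instead $\chi'\le-1$ on $\{\sin\ge-1+\eps\}$. A solution would now force $\sin B_t=0$ a.e., which is false.

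\medskip
The following theorem is the converse of Theorem 4.1.

\head{Theorem 5.1} Let $0<T\le+\infty$, and let $g$ satisfy (5A1) and one of the following conditions:

(a) $g$ does not depend on $y$;

(b) a.e., for every $y$, the points of continuity of $z\mapsto g(t,y,z)$ are dense.

\noindent Then the following statements are equivalent:

(i) $g$ satisfies (E);

(ii) BSDE$(\xi,\one_Ag)$ has a bounded solution for every $A\in\mathcal P$ and every bounded $\xi$.

\noindent If $g$ also satisfies (5A2), they are equivalent to:

(iii) BSDE$(\xi,g)$ has a bounded solution for every bounded $\xi$.

\noindent In case (b), statement (i) means that a.e., $g$ is continuous in $(y,z)$.

\head{Proof.} The last sentence follows from Lemma 2.1(ii) and (5A1). Since $\one_Ag$ inherits (5A1) and (E), Theorem 4.1 shows that (i) implies (ii). Clearly (ii) implies (iii).

Suppose now that (E) fails. Let $g^\circ=0$ when we wish to refute (ii), and $g^\circ=g$ when we wish to refute (iii). In both cases $g^\circ$ satisfies (5A1) and (5A2). It suffices to find $A\in\mathcal P$ and a bounded $\xi$ such that the BSDE with generator
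$$g^A:=\one_Ag+\one_{A^c}g^\circ$$
has no bounded solution.

{\bf First step:} selecting points at which (E) fails. For $x\in\R$, let $y^x$ be the solution of $y^x_t=x-\int_0^tg^\circ(s,y^x_s,0)\dd s$. It is bounded and adapted. The map $x\mapsto y^x_t$ is a homeomorphism of $\R$, so $\{y^x_t:x\in\Q\}$ is dense.

On a set of positive measure there is a point $(y,z)$ at which $g^\sharp\le g^\flat$ and one of $g^\flat$, $g^\sharp$ differs from $g$. In both cases (a) and (b), we then have $g^\sharp(y',z)\le g^\flat(y',z)$ for every $y'$. By continuity in $y$ we may take $y=y^x_t$ with $x$ rational.

By countability and the selection theorem, we find $x\in\Q$, $F\in\{g^\flat,g^\sharp\}$, $M\ge1$, a predictable $\zeta$ and a set $A_0\in\mathcal P$ of positive measure such that, on $A_0$,
\begin{gather}
t\le M,\qquad M^{-1}\le u(t)\le M,\qquad|\zeta_t|\le M,\qquad|F-g|(t,y^x_t,\zeta_t)\ge M^{-1},\label{sel}\\
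g^\sharp(t,y,\zeta_t)\le F(t,y,\zeta_t)\le g^\flat(t,y,\zeta_t)\qquad\text{for all }y.\label{between}
\end{gather}

{\bf Second step:} selecting test balls. Fix $n\ge1$, an integer $i$ with $|i|\le4^n$, and a sign $\pm$. Put $y=y^x_t+i4^{-n}$. By \eqref{env} and \eqref{between}, at each point of $A_0$ there is a rational ball $O\subset\{z:|z-\zeta_t|<4^{-n}\}$ such that
\begin{equation}\label{ball}
\pm\big(g(t,y,z)-F(t,y,\zeta_t)\big)\ge-4^{-n}\qquad\text{for all }z\in O.
\end{equation}
Take the first such ball in a fixed enumeration, and write its centre as $\zeta_t+\nu^{n,i,\pm}_t$. Its centre and radius are predictable, by Lemma 2.1(i).

For each $n$ there are finitely many radii, all positive, and $A_0$ has finite measure. Choose a constant $r_n>0$ such that these radii are at least $r_n$ outside a fraction $2^{-n-1}$ of $A_0$. Removing these exceptional sets for all $n$ leaves a predictable set $A_1\subset A_0$ of positive measure.

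{\bf Third step:} the set $A$ and the terminal value. For a predictable $A\subset A_1$, consider the forward equation
\begin{equation}\label{fwd}
\dd Y=-\big(\one_AF(t,Y,\zeta)+\one_{A^c}g^\circ(t,Y,0)\big)\dd t+\one_A\zeta\cdot\dd B,\qquad Y_0=x.
\end{equation}
Its drift is $u(t)$-Lipschitz, so it has a unique solution. Let $\hat Y$ be the solution for $A=A_1$. Let $i_n(t)$ be the integer part of $4^n(\hat Y_t-y^x_t)$, truncated to $[-4^n,4^n]$, and put $\nu^{n,\pm}_t=\one_{A_1}\nu_t^{n,i_n(t),\pm}$. Define
\begin{gather*}
\tau_0=\inf\Big\{t:|\hat Y_t-y^x_t|\ge\frac1{4M^2}\Big\}\wedge T,\\
\tau_{n,\pm}=\inf\Big\{t:\Big|\int_0^t\nu^{n,\pm}\cdot\dd B\Big|\ge2^{-n}\Big\}\wedge T.
\end{gather*}
Let $\tau$ be the infimum of all these stopping times, and let $A=A_1\cap[0,\tau]$.

We check that $A$ has positive measure. Since $|\nu^{n,\pm}_t|\le4^{-n}\one_{t\le M}$, Doob's inequality gives $P(\tau_{n,\pm}<T)\le M4^{-n}$. So a.s. only finitely many of the stopping times are less than $T$. Let
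$$\sigma=\inf\Big\{t:\int_0^t\one_{A_1}\dd s>0\Big\}\wedge T.$$
Up to time $\sigma$, the stochastic integrals vanish and $\hat Y=y^x$. By continuity, each of the stopping times exceeds $\sigma$ on $\{\sigma<T\}$, and hence so does $\tau$. This event has positive probability, and on it $\int_0^\tau\one_{A_1}\dd s>0$.

Let $Y^\circ$ solve \eqref{fwd} for this $A$. Write $-f^\circ$ for its drift, and put $Z^\circ=\one_A\zeta$ and $\xi=Y^\circ_T$. On $[0,\tau]$ we have $Y^\circ=\hat Y$, so $Y^\circ$ is within $1/(4M^2)$ of $y^x$. After $\tau$ it solves the same ordinary differential equation as $y^x$. Hence $Y^\circ$ is bounded. By \eqref{sel}, on $A$,
\begin{equation}\label{gap}
|f^\circ-g^A(Y^\circ,Z^\circ)|\ge\frac1M-\frac{2M}{4M^2}>0.
\end{equation}

{\bf Fourth step:} non-existence. We verify \eqref{test} for $g^A$ with $\nu=\one_{[0,\tau]}\nu^{n,\pm}$. The stochastic integral of $\nu$ is bounded by $2^{-n}$. Off $A$ we have $Z^\circ=\nu=0$ and $f^\circ=g^\circ(Y^\circ,0)$, so \eqref{test} follows from (5A2) for $g^\circ$.

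On $A$, $Y^\circ_t$ is within $4^{-n}$ of $y^x_t+i_n(t)4^{-n}$. So for $|q|<r_n$, \eqref{sel} and \eqref{ball} give
$$\pm\big(g(t,Y^\circ,\zeta+\nu+q)-F(t,Y^\circ,\zeta)\big)\ge-(1+2M)4^{-n}\ge-3M^24^{-n}u(t).$$
For $|q|\ge r_n$, the left side is bounded in absolute value by a constant times $1+|q|^2$, and hence by $K|q|^2$ for some constant $K$. Taking $n$ large proves \eqref{test} for any given $\eps$.

By Lemma 5.1 and \eqref{gap}, BSDE$(\xi,g^A)$ has no bounded solution.\fin

For a general dependence on $y$, condition (E) is characterized by freezing that variable.

\head{Corollary 5.1} Let $g$ satisfy (2A1) and (2A2). Then (E) holds if and only if, for every bounded predictable process $a$, every $A\in\mathcal P$ and every bounded $\xi$, the BSDE with terminal value $\xi$ and generator $\one_Ag(t,a_t,z)$ has a bounded solution.

\head{Proof.} The generator $g(t,a_t,z)$ satisfies (5A1) and condition (a). By the selection theorem, (E) holds for $g$ if and only if it holds for all these generators. Apply Theorem 5.1.\fin

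For a deterministic generator $g(z)$, the results take the following form.

\head{Theorem 5.2} Let $T<\infty$ and $p>1$. Let $g:\R^d\to\R$ be a Borel function of linear growth.

(i) Suppose that $g$ is continuous at some point. Then BSDE$(\xi,g)$ has an $L^p$ solution for every $\xi\in L^p$ if and only if $g$ satisfies (E).

(ii) Suppose that the points of continuity of $g$ are dense. Then BSDE$(\xi,g)$ has an $L^p$ solution for every $\xi\in L^p$ if and only if $g$ is continuous.

(iii) Suppose that $g$ is discontinuous at $z_0$. Then every number in the interval $(Tg_*(z_0),Tg^*(z_0))$ is the initial value of an $L^p$ solution of BSDE$(z_0\cdot B_T,g)$.

\head{Proof.} (i) Sufficiency is Theorem 4.1(ii). Conversely, suppose that (E) fails and that $g$ is continuous at $z_1$. The function $\tilde g(z)=g(z_1+z)$ satisfies (5A1) and (5A2) with a constant $u$, and it violates (E). By Theorem 5.1 there is a bounded $\tilde\xi$ such that BSDE$(\tilde\xi,\tilde g)$ has no bounded solution.

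Suppose that $(Y,Z)$ is an $L^p$ solution of BSDE$(\tilde\xi+z_1\cdot B_T,g)$. Then $(\tilde Y,\tilde Z)=(Y-z_1\cdot B,Z-z_1)$ is an $L^p$ solution of BSDE$(\tilde\xi,\tilde g)$. By linear growth, $\tilde g(\tilde Z)=a+b\cdot\tilde Z$ with $a$ and $b$ bounded and predictable. Under the Girsanov measure associated with $b$, the process $\tilde Y+\int_0^\cdot a\,\dd s$ is a local martingale. Its supremum is integrable by H\"older's inequality, so it is a martingale. Hence $\tilde Y$ is bounded. By Lemma 4.2(i), $(\tilde Y,\tilde Z)$ is a bounded solution, a contradiction.

(ii) Combine (i) with Lemma 2.1(ii).

(iii) Let $(\lambda_k)_{k\in\mathbb Z}$ be strictly increasing in $(g_*(z_0),g^*(z_0))$, with $\lambda_0$ prescribed. The processes $Y^k_t=z_0\cdot B_t+\lambda_k(T-t)$ are relaxed solutions. They meet only at time $T$, so \eqref{contact} holds trivially. Theorem 3.1 gives a solution with $X_0=\lambda_0T$ and with $X-z_0\cdot B$ bounded. It is an $L^p$ solution by Lemma 4.2(ii).\fin

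For random generators, existence and uniqueness together still force continuity.

\head{Theorem 5.3} Let $0<T\le+\infty$, and let $g$ be independent of $y$ and satisfy (5A1) and (5A2). If BSDE$(\xi,g)$ has exactly one bounded solution for every bounded $\xi$, then a.e., $g$ is continuous in $z$.

\head{Proof.} By Theorem 5.1, $g$ satisfies (E). The generators $h_\lambda$ of Lemma 2.2 may be taken independent of $y$, by choosing $\varphi$ constant. By \eqref{alt} it suffices to show that a.e., $h_0=h_1$ for all $z$.

Suppose not. Then there are a bounded predictable $\zeta$ and a set $A_1\in\mathcal P$ of positive measure, bounded in time, on which $h_0(\zeta)<h_1(\zeta)$. Let $\tau$ be the first time at which $|\int_0^\cdot\one_{A_1}\zeta\cdot\dd B|$ reaches $1$, or $T$ if there is none. As in the third step above, $A=A_1\cap[0,\tau]$ has positive measure. Put
$$Z^\circ=\one_A\zeta,\qquad Y^\circ_t=-\int_0^th_{1/2}(s,Z^\circ_s)\,\dd s+\int_0^tZ^\circ\cdot\dd B,\qquad\xi=Y^\circ_T.$$
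Then $(Y^\circ,Z^\circ)$ is a bounded solution of BSDE$(\xi,h_{1/2})$.

Let $Y$ be the unique bounded solution of BSDE$(\xi,g)$, and fix $\lambda\in(0,1)$. Apply Lemma 4.3, with $\lambda_0=\lambda$, to the maximal bounded solutions of Lemma 4.1(i). Theorem 3.1 and Lemma 4.2(i) show that the maximal bounded solution of BSDE$(\xi,h_\lambda)$ is a uniform limit in probability of bounded solutions of BSDE$(\xi,g)$. So it equals $Y$. The same argument applies to the minimal one.

Taking $\lambda=1/2$ gives $Y^\circ=Y$. Hence $Y^\circ$ solves BSDE$(\xi,h_\lambda)$ for every $\lambda$. This forces $h_0(Z^\circ)=h_1(Z^\circ)$ a.e., which is false on $A$.\fin

Finally, the point of continuity in Theorem 5.2(i) cannot be dispensed with.

\head{Example 5.2} Let $d=1$ and $T<\infty$. Put $g(z)=|z|\one_\Q(z)$ for $z\ne0$, and $g(0)=1$. This function is nowhere continuous, and (E) fails at $0$ because $g^\flat(0)=g^\sharp(0)=0$. Nevertheless, BSDE$(\xi,g)$ has an $L^p$ solution for every $\xi\in L^p$, $p>1$.

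Let $\rho$ be the first zero of the continuous process ${\rm Var}(\arctan\xi\,|\,\F_t)$, so that $\xi$ is $\F_\rho$-measurable. For $\lambda\in[0,1]$, let $(Y^\lambda,Z^\lambda)$ be the $L^p$ solution with terminal value $\xi$ and Lipschitz generator $\lambda(|z|+\one_{t>\rho})$. After $\rho$ we have $Y^\lambda_t=\xi+\lambda(T-t)$ and $Z^\lambda=0$. Since $g_*=0$, $g^*(z)\ge|z|$ and $g^*(0)=1$, these are relaxed solutions of BSDE$(\xi,g)$. They are nondecreasing in $\lambda$.

Let $\lambda<\lambda'$ and $t<T$. On the event $\{Y^\lambda_t=Y^{\lambda'}_t\}$, the strict comparison theorem \cite{EPQ} gives $\rho=T$ and $Z^\lambda=0$ a.e. on $[t,T]$. Then $\xi=Y^\lambda_t$ on this event, which forces $\rho\le t$. So the event is null, and \eqref{contact} holds trivially along any strictly increasing sequence $(\lambda_k)$. Theorem 3.1 gives a solution between the processes with $\lambda=0$ and $\lambda=1$. It is an $L^p$ solution by Lemma 4.2(ii).

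\end{document}
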